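\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem*{theo-intro}{Theorem}

\newcommand{\C}{\mathbb{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\lam}{\underline{\lambda}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\pos}{\mathrm{p}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\End}{\mathrm{End}}

\title{\bf Primitive idempotents of wreath products\\ and the limits of the fusion function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For an arbitrary finite group $G$, we obtain by a fusion procedure a complete system of primitive orthogonal idempotents for the wreath product of $G$ by the symmetric group. We describe the singularity of the fusion function at the contents of a standard tableau, and deduce a necessary and sufficient condition for a limiting process to produce the idempotent. In particular, we decide for every decomposition of the shape into ribbons whether the variables can be evaluated simultaneously. The limit along a line turns out to be independent of the direction exactly when no diagram contains the $4\times4$ square, and we determine the shapes for which it is generically infinite.
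\end{abstract}

\section{Introduction}

Jucys \cite{Ju} observed that the primitive idempotents of $\C S_n$ attached to standard Young tableaux are, up to scalars, limit values of a single rational function. The limit is taken at the vector of contents of the tableau, where the function is singular as soon as two nodes lie on one diagonal. A fusion procedure is a prescription for approaching this point.

Several prescriptions are known. Cherednik \cite{Ch} and Nazarov \cite{Na} give a common perturbation to the variables of each row, or of each column. Grime \cite{Gr1} uses the principal hooks instead. In \cite[Chapter 5]{Gr2} he proposed a version for decompositions into ribbons, with partial results and with evidence that unsuitable decompositions lead to poles. Molev \cite{Mo} evaluates the variables one after another, and his method has been carried over to many algebras; see for instance \cite{OPdA,Cu} and, recently, \cite{JKLMZ}.

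Let $G$ be a finite group with $m$ conjugacy classes, and let $\tG_n$ be its wreath product by $S_n$. Building on \cite{Pus}, Poulain d'Andecy \cite{PdA} obtained orthogonal idempotents $E_{\cT}$ of $\C\tG_n$, indexed by standard $m$-tableaux, by evaluating $nm$ auxiliary variables and then $u_1,\dots,u_n$ in this order. These idempotents are all primitive only when $G$ is Abelian. Our purpose is to remove this restriction and to find out which limiting processes give the idempotents.

We fix an element $x\in\C G$ with simple spectrum in the direct sum of the irreducible representations of $G$, and colour the nodes of $\cT$ by a sequence $\xi=(\xi_1,\dots,\xi_n)$ of eigenvalues of $x$. The fusion function $\Phi$ has the same Baxterized part as in \cite{PdA}, and it is polynomial in $n$ auxiliary variables $v_i$. Put
\begin{equation}\label{def-norm}
\Phi_{\cT,\xi}(z_1,\dots,z_n):=\frac{1}{\F_{\xi}\,\F_{\lam}}\,\Phi(c^G_1+z_1,\dots,c^G_n+z_n,\xi_1,\dots,\xi_n)\ .
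\end{equation}
Here $\lam$ is the shape of $\cT$, the $c_i^G$ are its $G$-contents, and $\F_\xi$, $\F_{\lam}$ are explicit numbers (see Sections \ref{sec-def} and \ref{sec-tab}). A direction $\zeta\in\C^n$ is \emph{transversal} if $\zeta_i\neq\zeta_j$ whenever $i\neq j$ lie on the same diagonal of the same diagram. Our main result is the following.

\begin{theo-intro}
Let $G$ be any finite group. The idempotents $E_{\cT}$ split into idempotents $E_{\cT,\xi}$ forming a complete system of primitive pairwise orthogonal idempotents of $\C\tG_n$, with the following properties.
\begin{enumerate}
\item[\rm(1)] We have
\[E_{\cT,\xi}=\Phi_{\cT,\xi}(z_1,\dots,z_n)\Bigr\rvert_{z_{i_1}=0}\dots\Bigr\rvert_{z_{i_n}=0}\]
for the order $1,\dots,n$, and for every order $i_1,\dots,i_n$ whose initial segments occupy a skew diagram in each component of $\lam$.
\item[\rm(2)] Decompose each diagram of $\lam$ into ribbons, and identify the variables $z_i$ within each ribbon. The resulting function is regular at $0$ if and only if no non-empty upper set of a ribbon is carried, by a translation $(s,s)$ with $s\geq1$, onto a lower set of another ribbon of the same diagram. In that case its value at $0$ is $E_{\cT,\xi}$.
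\item[\rm(3)] Let $\zeta$ be transversal and let $t\to0$.
\begin{enumerate}
\item[\rm(a)] If no diagram of $\lam$ contains $(4^4)$, then $\Phi_{\cT,\xi}(t\zeta)\to E_{\cT,\xi}$.
\item[\rm(b)] If some diagram contains $(4^4)$ but none contains $(7^4)$, $(4^7)$ or $(5^4,4)$, then $\Phi_{\cT,\xi}(t\zeta)$ has a finite limit, which differs from $E_{\cT,\xi}$ for generic $\zeta$.
\item[\rm(c)] In all other cases $\Phi_{\cT,\xi}(t\zeta)$ has a pole at $t=0$ for generic $\zeta$.
\end{enumerate}
\end{enumerate}
\end{theo-intro}

The passage to primitive idempotents is elementary, and it takes the spectrum of $x$ as input, as \cite{PdA} takes the character table. The substance of the Theorem lies in the limiting processes. To our knowledge, parts (2) and (3) are new even when $G$ is trivial. Part (2) contains the procedures by rows, columns and hooks, and settles the question of ribbons raised in \cite{Gr2}. Part (3) shows that the simplest statement one could hope for, that every transversal direction gives the idempotent, is true for $n\leq15$ and false for $n\geq16$.

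All three parts rest on a local form of the fusion function (Theorem \ref{theo-loc}). It expresses the function through explicit homogeneous rational functions $b_\sigma$, and a limiting process gives the idempotent exactly when it sends every $b_\sigma$ with $\sigma\neq1$ to zero. This criterion applies to every order of evaluation, although for the orders not covered by part (1) we do not reduce it to a rule on the diagram.

The local form combines known tools. These are the duality of Yang--Baxter bases of Lascoux, Leclerc and Thibon \cite{LLT}, the generators of the Khovanov--Lauda--Rouquier algebras and their relation with Hecke algebras \cite{KL,Ro,BK}, and a non-vanishing property of the nil Hecke ring \cite{Ku}. We prove what we need from them. The positivity of degrees studied for part (3) is the kind of condition that governs tight monomials in canonical bases \cite{Lu,Re}. One-parameter deformations of products of $R$-matrices are also studied, with a different aim, in \cite{FH}.

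Sections \ref{sec-def} and \ref{sec-tab} introduce the fusion function and the idempotents, and reduce the Theorem to the symmetric group. The local form is established in Section \ref{sec-loc}. Parts (1), (2) and (3) are proved in Sections \ref{sec-fus}, \ref{sec-rib} and \ref{sec-line} respectively.

\paragraph{Notation.} We write $s_k$ for the transposition $(k,k+1)$ and $\ell(w)$ for the length of $w\in S_n$. An inversion of $w$ is a pair $i<j$ with $w(i)>w(j)$. The partition with $b$ rows of length $a$ is denoted by $(a^b)$.

\section{Definitions}\label{sec-def}

\paragraph{The element $x$.} Let $W_1,\dots,W_m$ be the irreducible representations of $G$, of dimensions $\di_1,\dots,\di_m$. We identify $\C G$ with $\bigoplus_\nu\End(W_\nu)$. Fix $x\in\C G$ with no repeated eigenvalue on $W_1\oplus\dots\oplus W_m$; such elements form a non-empty Zariski open set. Let $P$ be the characteristic polynomial of $x$ on this space. For an eigenvalue $\kappa$ of $x$ on $W_\nu$, let $f_\kappa\in\End(W_\nu)$ be the corresponding projector of rank one. The function
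\begin{equation}\label{def-x}
x(v):=\frac{P(v)}{v-x}\quad\text{is polynomial in $v$, and}\quad x(\kappa)=P'(\kappa)f_\kappa\ .
\end{equation}

\noindent\textbf{Example.} For $G=S_3$ one can take $x=2\,(1,2)+(1,3)+(2,3)$. Its eigenvalue is $4$ on the trivial representation and $-4$ on the sign representation, and it has the eigenvalues $\pm1$ on the third one. Here $x(v)=x^3+vx^2+(v^2-17)(x+v)$.

\paragraph{Wreath product.} Let $\tG_n=G^n\rtimes S_n$. For $g\in\C G$, let $g_i$ be the image of $g$ in the $i$-th factor. For $i\neq j$ put
\[e_{i,j}:=\frac1{|G|}\sum_{g\in G}g_i\,g_j^{-1}\ ,\qquad t_{i,j}:=e_{i,j}\,(i,j)\ .\]
We use two facts from \cite{Pus} (see also \cite[Section 3]{PdA}). First, $t_{i,j}$ commutes with $G^n$. Second, $e_{i,j}$ acts on $W_{\nu_1}\otimes\dots\otimes W_{\nu_n}$ by zero if $\nu_i\neq\nu_j$, and otherwise by $\di_{\nu_i}^{-1}$ times the exchange of the factors $i$ and $j$. The Jucys--Murphy elements of $\tG_n$ are the sums $\sum_{i<k}t_{i,k}$.

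\paragraph{Fusion function.} With the Baxterized elements $s_i(u,u')=s_i+e_{i,i+1}/(u-u')$ of \cite{PdA}, set $\phi_1:=1$ and
\[\phi_k:=s_{k-1}(u_k,u_{k-1})\cdots s_1(u_k,u_1)\,s_1\cdots s_{k-1}
=\Bigl(1+\frac{t_{k-1,k}}{u_k-u_{k-1}}\Bigr)\cdots\Bigl(1+\frac{t_{1,k}}{u_k-u_1}\Bigr)\ .\]
The second equality follows by induction from $s_{k-1}t_{i,k-1}s_{k-1}=t_{i,k}$. We define
\[\Phi(u_1,\dots,u_n,v_1,\dots,v_n):=\phi_n\cdots\phi_1\;x_1(v_1)\cdots x_n(v_n)\ .\]
When $G$ is trivial, $\Phi$ is the function of Jucys,
\begin{equation}\label{def-Psi}
\Psi(u_1,\dots,u_n):=\prod_{k=n,\dots,2}\ \prod_{i=k-1,\dots,1}\Bigl(1+\frac{(i,k)}{u_k-u_i}\Bigr)\ .
\end{equation}

\section{Standard $m$-tableaux and primitive idempotents}\label{sec-tab}

\paragraph{Diagrams.} The node $(a,b)$, in row $a$ and column $b$, has content $b-a$, and the nodes of a given content form a diagonal. We write $(a,b)\leq(a',b')$ if $a\leq a'$ and $b\leq b'$. The words \emph{between}, \emph{lower set} and \emph{upper set} refer to this partial order. Two nodes whose contents differ by at most $1$ are comparable. A \emph{skew diagram} is a finite set of nodes which contains every node lying between two of its elements. A \emph{ribbon} is an edge-connected skew diagram with at most one node on each diagonal.

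For a standard tableau $\cU$ of shape $\lambda\vdash n$, let $E_{\cU}\in\C S_n$ be the primitive idempotent which projects on the vector of the Young basis labelled by $\cU$. The Jucys--Murphy elements of $S_n$ act on it by the contents of $\cU$. Let $\F_\lambda$ be the product of the hook lengths of $\lambda$.

\paragraph{Coloured tableaux.} Let $\cT$ be a standard $m$-tableau of shape $\lam=(\lambda^{(1)},\dots,\lambda^{(m)})$ and size $n$. If the number $i$ lies in the diagram $\lambda^{(\pos_i)}$, in a node of content $c_i$, its $G$-content is $c_i^G:=c_i/\di_{\pos_i}$. Let $\cT^{(\nu)}$ be the $\nu$-th component of $\cT$, renumbered increasingly by $1,\dots,n_\nu$. A \emph{colouring} of $\cT$ is a sequence $\xi$ in which $\xi_i$ is an eigenvalue of $x$ on $W_{\pos_i}$. We set
\[\F_{\lam}:=\prod_\nu\F_{\lambda^{(\nu)}}\ ,\qquad \F_\xi:=\prod_iP'(\xi_i)\ ,\qquad f_\xi:=f_{\xi_1}\otimes\dots\otimes f_{\xi_n}\in\C G^n\ .\]

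Put $W:=W_{\pos_1}\otimes\dots\otimes W_{\pos_n}$ and let $\eta$ be the unit of the summand $\End(W)$ of $\C G^n$. Let $S_\pos\cong\prod_\nu S_{n_\nu}$ be the stabilizer of $(\pos_1,\dots,\pos_n)$. We have $\eta w\eta=0$ for $w\notin S_\pos$. An element $w\in S_\pos$ acts on $\End(W)$ as conjugation by the operator $\mathrm P_w$ which permutes the tensor factors. Hence the elements $\widehat w:=\mathrm P_w^{-1}w$ commute with $\End(W)$ and multiply as in $S_\pos$. This gives an identification
\begin{equation}\label{corner}
\eta\,\C\tG_n\,\eta=\End(W)\otimes\C S_{n_1}\otimes\dots\otimes\C S_{n_m}\ .
\end{equation}
Moreover, $t_{i,j}\eta=\di_{\pos_i}^{-1}\,\widehat{(i,j)}$ if $\pos_i=\pos_j$, and $t_{i,j}\eta=0$ otherwise.

The idempotent $E_{\cT}$ of \cite{PdA} is the spectral projector of the centre of $\C G^n$ and of the Jucys--Murphy elements. By the above, it equals $\mathrm{Id}_W\otimes\bigotimes_\nu E_{\cT^{(\nu)}}$. We define
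\[E_{\cT,\xi}:=f_\xi\,E_{\cT}=f_\xi\otimes E_{\cT^{(1)}}\otimes\dots\otimes E_{\cT^{(m)}}\ .\]

\begin{prop}\label{prop-red}
The elements $E_{\cT,\xi}$ form a complete system of primitive pairwise orthogonal idempotents of $\C\tG_n$, and $\sum_\xi E_{\cT,\xi}=E_{\cT}$. If $c^{(\nu)}$ and $z^{(\nu)}$ are the subsequences of $(c_i)$ and $(z_i)$ given by $\pos_i=\nu$, then
\begin{equation}\label{eq-red}
\Phi_{\cT,\xi}(z)=f_\xi\otimes\bigotimes_{\nu=1}^m\F_{\lambda^{(\nu)}}^{-1}\,\Psi\bigl(c^{(\nu)}+\di_\nu z^{(\nu)}\bigr)\ .
\end{equation}
\end{prop}
\begin{proof}
The idempotents $\eta$, for all sequences $(\pos_i)$, are orthogonal and have sum $1$. For a fixed sequence, the $E_{\cT,\xi}$ form a complete system of primitive orthogonal idempotents of the algebra (\ref{corner}). An idempotent which is primitive in $\eta\C\tG_n\eta$ is primitive in $\C\tG_n$. This proves the first assertion. By (\ref{def-x}) we have $\prod_ix_i(\xi_i)=\F_\xi f_\xi$, and (\ref{eq-red}) follows from the value of $t_{i,j}\eta$.
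\end{proof}

The factors in (\ref{eq-red}) depend on disjoint sets of variables. The coefficient of the identity is $1$ both in $\Psi$ (Lemma \ref{lemm-dual} below) and in $\F_\lambda E_{\cU}$. So the coordinates of each factor occur, up to constants, among those of the product. Consequently the product is regular, or has a finite limit, or tends to $E_{\cT,\xi}$, if and only if each factor has the corresponding property. \emph{It therefore suffices to prove parts (1)--(3) for $\Psi$.}

\medskip
\noindent\textbf{Remark.} Formula (\ref{eq-red}), with $\mathrm{Id}_W$ in place of $f_\xi$, holds for the normalized function of \cite{PdA} once its auxiliary variables have been evaluated. Parts (1)--(3) are thus also valid for that function and the idempotents $E_{\cT}$.

\section{Local form of the fusion function}\label{sec-loc}

Let $K:=\C(u_1,\dots,u_n)$, and let $K\rtimes S_n$ be the algebra with left $K$-basis $[w]$, $w\in S_n$, in which $[w]f=w(f)[w]$. We denote by $\epsilon(h)$ the coefficient of $[1]$ in $h$. Fix a point $c\in\C^n$, with stabilizer $S_c\subset S_n$, and put $z:=u-c$.

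\paragraph{Loops.} Regard $c$ as a word. A \emph{loop} $\gamma$ is a sequence of exchanges of adjacent letters leading from $c$ back to $c$. At every stage, the $r$-th occurrence of a letter carries the variable $z_i$, where $i$ is the position of the $r$-th occurrence of that letter in $c$. To the exchange of a letter $\kappa$ carrying $z_i$ with the letter $\kappa'$ on its right, carrying $z_j$, we attach the element
\[\partial_{i,j}:=\frac1{z_i-z_j}\bigl(1-[(i,j)]\bigr)\ \text{ if }\kappa'=\kappa,\qquad z_i-z_j\ \text{ if }\kappa'=\kappa+1,\qquad 1\ \text{ otherwise.}\]
Let $D_\gamma$ be the product of these elements from left to right, and let $b_\gamma(z):=\epsilon(D_\gamma)$.

Fix a reduced word for every $w\in S_n$. The reduced word of $\sigma\in S_c$ is a loop, and we denote the corresponding function by $b_\sigma$. Thus $b_1=1$. We set
\[\deg\sigma:=\tfrac12\,\#\{\text{inversions $(i,j)$ of $\sigma$ with }c_i-c_j=\pm1\}-\#\{\text{inversions $(i,j)$ of $\sigma$ with }c_i=c_j\}\ .\]
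Since $\sigma$ fixes $c$, for each $\kappa$ it has as many inversions with $(c_i,c_j)=(\kappa,\kappa+1)$ as with $(c_i,c_j)=(\kappa+1,\kappa)$. So $\deg\sigma$ is an integer, and clearly $\deg\sigma=\deg\sigma^{-1}$.

\begin{theo}\label{theo-loc}
There are $\C S_n$-valued rational functions $A_\sigma(z)$, $\sigma\in S_c$, regular at $0$ and with linearly independent values at $0$, such that
\begin{equation}\label{eq-loc}
\Psi(c+z)=\sum_{\sigma\in S_c}b_\sigma(z)\,A_\sigma(z)\ .
\end{equation}
Each $b_\sigma$ is non-zero and homogeneous of degree $\deg\sigma$. If $c$ is the content vector of a standard tableau $\cU$ of shape $\lambda$, then $A_1(0)=\F_\lambda E_{\cU}$.
\end{theo}

\begin{proof}
Put $\alpha_k:=u_k-u_{k+1}$, $\partial_k:=\alpha_k^{-1}(1-[s_k])$ and $T_k:=[s_k]-\partial_k$. It is standard that the $T_k$ satisfy the Coxeter relations of $S_n$, so that they define elements $T_w$, and that
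\begin{equation}\label{rel-T}
T_kf=s_k(f)\,T_k-\frac{f-s_k(f)}{\alpha_k}\qquad\text{for $f\in K$.}
\end{equation}
Together with the $u_i$, they generate the degenerate affine Hecke algebra $H_n$.

Let $X$ be the $S_n$-orbit of $c$. For $a\in X$, let $\cO_a\subset K$ be the ring of functions regular at $a$. Introduce orthogonal idempotents $1_a$, and put $\mathcal K:=\bigoplus_{a\in X}K1_a$ and $\cO:=\bigoplus_{a\in X}\cO_a1_a$. The group $S_n$ acts on both by $w(f1_a)=w(f)1_{wa}$, and we embed $K$ diagonally in $\mathcal K$. Relation (\ref{rel-T}) holds for $f\in\mathcal K$, and its last term lies in $\cO$ if $f$ does. Hence $\cH:=\bigoplus_w\cO\,T_w$ is a subalgebra of $\mathcal K\rtimes S_n$.

Put $y_k:=\sum_a(u_k-a_k)1_a$, so that $w(y_k)=y_{w(k)}$. Define $\psi_k$ by
\[1_a\psi_k:=\begin{cases}1_a\,\partial_k&\text{if $a_{k+1}=a_k$,}\\ 1_a\,(y_k-y_{k+1})[s_k]&\text{if $a_{k+1}=a_k+1$,}\\ 1_a\,[s_k]&\text{otherwise.}\end{cases}\]
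Use $T_k=1-(1+\alpha_k)\partial_k$ in the first case, and $T_k=\alpha_k^{-1}(1+\alpha_k)[s_k]-\alpha_k^{-1}$ in the other two. These formulas show that $\psi_k\in\cO^\times T_k+\cO$. So the product $\psi_w$ along the reduced word of $w$ lies in $\cO^\times T_w+\sum_{\ell(w')<\ell(w)}\cO\,T_{w'}$. Therefore
\begin{equation}\label{base}
1_cT_w=\sum_{w'}m_{w,w'}\,1_c\psi_{w'}\ ,\qquad\text{with $(m_{w,w'})$ an invertible matrix over $\cO_c$.}
\end{equation}

We have $1_a\psi_k=\psi_k1_{s_ka}$. Hence $1_c\psi_w$ is a $\mathcal K$-combination of elements $[w']$ with $w'^{-1}c=w^{-1}c$, and $\epsilon(1_c\psi_w)=0$ unless $w\in S_c$. Now let $\psi_\gamma$ be the product of the $\psi_k$ along a loop $\gamma$. In $1_c\psi_\gamma$, move to the right all the factors $[s_k]$ coming from exchanges of different letters. Their product fixes $c$ and preserves the order of equal letters, so it is $[1]$. What remains is $1_cD_\gamma$.

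Applying $\epsilon$ to (\ref{base}) thus gives $\epsilon(T_w)=\sum_{\sigma\in S_c}m_{w,\sigma}b_\sigma$. By Lemma \ref{lemm-dual} below, (\ref{eq-loc}) holds with
\[A_\sigma:=\sum_wm_{w,\sigma}\,w^{-1}\ .\]
The values of the $A_\sigma$ at $z=0$ are columns of an invertible matrix, so they are linearly independent.

The reduced word of $\sigma$ performs one exchange for each inversion of $\sigma^{-1}$. Hence $b_\sigma$ is homogeneous of degree $\deg\sigma$. It is non-zero by Lemma \ref{lemm-nz} below.

Finally, let $H_n$ act on the irreducible $S_n$-module $V_\lambda$, with $T_k$ acting as $s_k$ and the $u_k$ as the Jucys--Murphy elements. The weights are the content vectors of the standard tableaux of shape $\lambda$. They have multiplicity one, and none has two equal consecutive coordinates. By Lemma \ref{lemm-mod} below, $A_1(0)=\sum_w\mathrm{tr}_{V_\lambda}(E_{\cU}w)\,w^{-1}$. This equals $\F_\lambda E_{\cU}$ by Fourier inversion, since $\F_\lambda=n!/\dim V_\lambda$.
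\end{proof}

The first lemma is a form of the duality in \cite{LLT}.

\begin{lemm}\label{lemm-dual}
We have $\Psi(u)=\sum_{w\in S_n}\epsilon(T_w)\,w^{-1}$.
\end{lemm}
\begin{proof}
Put $I_k:=T_k+\alpha_k^{-1}=(1+\alpha_k^{-1})[s_k]$. Let $s_{k_1}\cdots s_{k_N}$ be the reduced word
\[(s_1\cdots s_{n-1})(s_1\cdots s_{n-2})\cdots(s_1)\]
of the longest element $w_0$. The functions $\beta_j:=s_{k_1}\cdots s_{k_{j-1}}(\alpha_{k_j})$ are the differences $u_i-u_{i'}$, $i<i'$, in lexicographic order.

The product $I:=I_{k_1}\cdots I_{k_N}$ equals $g\,[w_0]$ for some $g\in K^\times$. Write also $I=\sum_yg_yT_y$ with $g_y\in K$. Since $I_{k_1}\cdots I_{k_{j-1}}\alpha_{k_j}^{-1}=\beta_j^{-1}I_{k_1}\cdots I_{k_{j-1}}$, we have, in the ordinary group algebra of $S_n$ over $K$,
\[\sum_yg_y\,y=(s_{k_1}+\beta_1^{-1})\cdots(s_{k_N}+\beta_N^{-1})=\prod_{i<i'}\Bigl(1+\frac{(i,i')}{u_i-u_{i'}}\Bigr)\cdot w_0\ .\]
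In particular $g_{w_0}=1$. Among the $T_y$, only $T_{w_0}$ involves $[w_0]$, and it must do so with coefficient $g$. Comparing the coefficients of $[w_0]$ in $g[w_0]T_w=\sum_yg_yT_{yw}$, we get $w_0(\epsilon(T_w))=g_{w_0w^{-1}}$. Hence $\sum_w\epsilon(T_w)w^{-1}=\sum_yw_0(g_y)\,w_0y$. This is the above product over $i<i'$ with every index $i$ replaced by $n+1-i$, which is (\ref{def-Psi}).
\end{proof}

A \emph{weight} of a finite-dimensional $H_n$-module $M$ is a joint eigenvalue of $u_1,\dots,u_n$, and its multiplicity is the dimension of the generalized eigenspace. If $c$ has multiplicity one and $\Pi_c$ is its spectral projector, we put
\[\Psi(M,c):=\sum_w\mathrm{tr}_M(\Pi_cT_w)\,w^{-1}\ .\]

\begin{lemm}\label{lemm-mod}
Assume that the weights of $M$ lie in $X$, that none has two equal consecutive coordinates, and that $c$ has multiplicity one. Then $\Psi(M,c)=A_1(0)$.
\end{lemm}
\begin{proof}
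Let $f1_a\in\cO$ act through the Taylor expansion of $f$ on the generalized eigenspace of $a$, and by zero on the other ones. Every element of $\cO$ agrees with a polynomial to any prescribed order at all points of $X$. So (\ref{rel-T}) holds on $M$ for all $f\in\cO$, and $M$ is an $\cH$-module on which $1_c$ acts as $\Pi_c$.

If $w\notin S_c$, then $1_c\psi_w=1_c\psi_w1_{w^{-1}c}$ has trace zero. If a loop $\gamma$ exchanges two equal letters, then $1_c\psi_\gamma$ factors through some $1_a$ with $a_k=a_{k+1}$, so it acts by zero. This applies to the reduced word of every $\sigma\in S_c$ other than $1$. Taking traces in (\ref{base}) gives $\mathrm{tr}_M(\Pi_cT_w)=m_{w,1}(c)$.
\end{proof}

\begin{lemm}\label{lemm-nz}
For every $\sigma\in S_c$ we have $b_\sigma\neq0$.
\end{lemm}
\begin{proof}
The substitution $z_i\mapsto z_i-\hbar c_i$ commutes with the elements $\partial_{i,j}$ in $D_\sigma$, and it adds $\hbar$ to each linear factor. The coefficient of the highest possible power of $\hbar$ in $b_\sigma$ is therefore $h_\sigma:=\epsilon(\partial_\sigma)$, where $\partial_\sigma$ is the product of these $\partial_{i,j}$. This product follows a reduced word of $\sigma$ in $S_c$, which is a product of symmetric groups.

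The non-vanishing of $h_\sigma$ is known \cite{Ku}; here is a short proof. For $f:=-\sum_iiz_i$, the Leibniz rule gives
\[\partial_\sigma f=\sigma(f)\,\partial_\sigma+\sum_{\sigma'}n_{\sigma'}\,\partial_{\sigma'}\ ,\]
where $\sigma'$ runs over the elements covered by $\sigma$ in the Bruhat order of $S_c$, and the $n_{\sigma'}$ are positive integers. Hence $(f-\sigma(f))\,h_\sigma=\sum n_{\sigma'}h_{\sigma'}$. At a real point with $z_1>\dots>z_n$ we have $f>\sigma(f)$ for $\sigma\neq1$. By induction on the length, $h_\sigma>0$ at such a point.
\end{proof}

\begin{coro}\label{coro}
\emph{(i)} Let $L\subset\C^n$ be a linear subspace contained in none of the hyperplanes $z_i=z_j$ with $i\neq j$, $c_i=c_j$. The restriction of $\Psi(c+z)$ to $L$ is regular at $0$ if and only if the restrictions of all the $b_\sigma$ are.

\emph{(ii)} Let $c$ be the content vector of $\cU$. Let $z$ tend to $0$, either along a sequence avoiding these hyperplanes or by consecutive evaluations in any order. Then $\Psi(c+z)$ tends to $\F_\lambda E_{\cU}$ if and only if $b_\sigma$ tends to $0$ for all $\sigma\neq1$. In that case $b_\gamma$ tends to $0$ for every loop $\gamma$ which exchanges two equal letters.
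\end{coro}
\begin{proof}
By Theorem \ref{theo-loc}, the $b_\sigma$ and the coefficients of $\Psi$ are $\cO_c$-linear combinations of one another, and the $A_\sigma(0)$ are independent. This gives everything except the last assertion. For that, write $1_c\psi_\gamma=\sum_wm_w1_c\psi_w$ with $m_w\in\cO_c$. Then $b_\gamma=\sum_\sigma m_\sigma b_\sigma$, and taking the trace on $V_\lambda$ as in Lemma \ref{lemm-mod} gives $m_1(c)=0$.
\end{proof}

\noindent\textbf{Example.} For $\lambda=(2,2)$ and $c=(0,1,-1,0)$, the reduced word $s_1s_2s_3s_2s_1$ gives
\[\Psi(c+z)=A_1(z)+\frac{(z_1-z_2)(z_3-z_1)}{z_1-z_4}\,A_{(1,4)}(z)\ .\]
Consecutive evaluations produce the idempotent unless the first two variables evaluated are $z_1$ and $z_4$.

\section{Fusion formula}\label{sec-fus}

From now on, $c$ is the content vector of a standard tableau $\cU$ of shape $\lambda\vdash n$, and we identify the nodes of $\lambda$ with their numbers in $\cU$. For a set partition $\pi$ of $\lambda$, let $L_\pi$ be the space of vectors $z$ which are constant on each block. The value of $z$ on the block $B$ is denoted by $z_B$.

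\begin{theo}\label{theo-cons}
Let $\cU'$ be any standard tableau of shape $\lambda$. Let $\pi_0,\dots,\pi_{n-1}$ be set partitions of $\lambda$ whose blocks are filled in $\cU'$ by consecutive numbers. Assume that $\pi_0$ consists of singletons and that $\pi_j$ is obtained from $\pi_{j-1}$ by merging two blocks. Then the successive restrictions of $\Psi(c+z)$ to $L_{\pi_0}\supset\dots\supset L_{\pi_{n-1}}$ are well defined, and the last one is the constant $\F_\lambda E_{\cU}$.
\end{theo}
\begin{proof}
We use the modules attached to skew diagrams, whose role in fusion goes back to \cite{Ch} (see also \cite{NT}). For a skew diagram $B$, Young's seminormal formulas define an irreducible $H_{|B|}$-module $V_B$. Its weights are the content vectors of the standard tableaux on $B$, each with multiplicity one. Let $V_B(t)$ be obtained from it by adding $t$ to all the $u_i$. We write $\circ$ for the induction product. It is exact, and the weights of a product are the shuffles of the weights of the factors \cite[Chapter 5]{Kl}.

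Let $\pi$ be one of the $\pi_j$. Its blocks $B_1,\dots,B_r$, listed in the order of $\cU'$, are skew diagrams. For $z\in L_\pi$ put
\[M_\pi(z):=V_{B_1}(z_{B_1})\circ\dots\circ V_{B_r}(z_{B_r})\ ,\qquad\Psi_\pi(z):=\Psi\bigl(M_\pi(z),c+z\bigr)\ .\]
The weight $c+z$ has multiplicity one when no difference $z_{B_i}-z_{B_k}$, $i\neq k$, is an integer. The modules $M_\pi(z)$ are given by matrices polynomial in $z$, and their weights are affine in $z$. Writing the spectral projector by Lagrange interpolation, we see that $\Psi_\pi$ is rational, and that it is regular and given by the same formula wherever $c+z$ has multiplicity one.

For generic $z$ the point $c+z$ has trivial stabilizer, so Lemma \ref{lemm-mod} at this point gives $\Psi_{\pi_0}(z)=\Psi(c+z)$. At the other end, $\Psi_{\pi_{n-1}}=\Psi(V_\lambda,c)=\F_\lambda E_{\cU}$.

Let $\pi'$ be obtained from $\pi$ by merging $B=B_i$ and $B'=B_{i+1}$, and let $z$ be a generic point of $L_{\pi'}$. By Lemma \ref{lemm-mult} below, $c+z$ has multiplicity one in $M_\pi(z)$, so $\Psi_\pi$ is regular at $z$. The restriction of $V_{B\cup B'}$ contains $V_B\otimes V_{B'}$. By Frobenius reciprocity, $V_B\circ V_{B'}$ maps onto $V_{B\cup B'}$, and so $M_\pi(z)$ maps onto $M_{\pi'}(z)$. The kernel does not have the weight $c+z$. Hence $\Psi_\pi(z)=\Psi_{\pi'}(z)$, and the Theorem follows by induction.
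\end{proof}

\begin{lemm}\label{lemm-mult}
Let $B$ be a lower set of a skew diagram $C$, and let $B':=C\setminus B$. Every weight of $V_C$ has multiplicity one in $V_B\circ V_{B'}$.
\end{lemm}
\begin{proof}
Exchanging two adjacent letters which differ by at least $2$ does not change the number of ways in which a word arises as a shuffle. Any two weights of $V_C$ are connected by such exchanges. So we may take a weight $aa'$, where $a$ and $a'$ are weights of $V_B$ and $V_{B'}$.

In a shuffle equal to $aa'$, the first $|B|$ letters come from $B\setminus Q$ and from $Q'$, where $Q$ is an upper set of $B$ and $Q'$ is a lower set of $B'$. The sets $Q$ and $Q'$ have the same multiset of contents. Suppose they are non-empty, and take $\theta\in Q$ and $\theta'\in Q'$ of the largest content $k$. Then $\theta<\theta'$, and some node of content $k+1$ lies between them. This node belongs to $C$, hence to $Q$ or to $Q'$, which is a contradiction. So $Q=Q'=\varnothing$ and the shuffle is the trivial one.
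\end{proof}

\begin{proof}[Proof of part (1)]
If $\{i_1,\dots,i_{k-1}\}$ is a skew diagram, then $i_k$ does not lie between two of its nodes. So $i_k$ is minimal or maximal in $\{i_1,\dots,i_k\}$. Build a list by inserting $i_k$ on the left if it is minimal, and on the right otherwise. The final list is the order of a standard tableau $\cU'$, in which every $\{i_1,\dots,i_k\}$ is filled by consecutive numbers. Since $\Psi$ depends only on the differences of its variables, Theorem \ref{theo-cons} applies.
\end{proof}

\section{Simultaneous evaluation}\label{sec-rib}

Let $\pi$ be a set partition of $\lambda$ in which no block has two nodes on one diagonal; otherwise $L_\pi$ lies in a polar hyperplane. An \emph{obstruction} for $\pi$ consists of two blocks $B,B'$, an interval of integers $[k,l]$ with $k\leq l$, and, for each $j\in[k,l]$, nodes $\theta_j\in B$ and $\theta'_j\in B'$ of content $j$ with $\theta_j<\theta'_j$, such that:
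\begin{enumerate}
\item[(A)] for $k\leq j<l$, exactly one of $\theta_{j+1},\theta'_{j+1}$ lies between $\theta_j$ and $\theta'_j$;
\item[(B)] no node of $B\cup B'$ of content $k-1$ lies between $\theta_k$ and $\theta'_k$, and no node of $B\cup B'$ of content $l+1$ lies between $\theta_l$ and $\theta'_l$.
\end{enumerate}

\begin{theo}\label{theo-rib}
The restriction of $\Psi(c+z)$ to $L_\pi$ is regular at $0$ if and only if $\pi$ has no obstruction. If this holds and the blocks are ribbons, its value at $0$ is $\F_\lambda E_{\cU}$.
\end{theo}
\begin{proof}
The denominator of the restriction is a product of factors $z_B-z_{B'}+r$ with $r\in\mathbb Z$. So the restriction is regular at $0$ if and only if it has no pole along any hyperplane $z_B=z_{B'}$. Fix $B$ and $B'$, and take $z^0\in L_\pi$ with $z^0_B=z^0_{B'}$ and with all other differences between blocks non-integral. We test regularity at $z^0$ by applying Corollary \ref{coro}(i) to the point $c+z^0$.

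The stabilizer of this point consists of involutions $\sigma_J$. Here $J$ is a set of contents common to $B$ and $B'$, and $\sigma_J$ exchanges the two nodes of $B\cup B'$ of content $j$ for each $j\in J$. In $D_{\sigma_J}$ there is one divided difference for each $j\in J$, and these involve disjoint pairs of variables. Hence $b_{\sigma_J}$ is the product of the linear factors of $D_{\sigma_J}$, divided by one difference for each $j\in J$. On $L_\pi$ it is either $0$ or $\pm(z_B-z_{B'})^{\deg\sigma_J}$. So there is a pole if and only if some $J$ has $\deg\sigma_J<0$ and no linear factor vanishing on $L_\pi$.

We have $\deg\sigma_J=\sum_jn_j-|J|$, where $n_j$ is half the number of inversions between nodes of contents $j$ and $j+1$. Its values are as follows.
\begin{itemize}
\item If neither $j$ nor $j+1$ is in $J$, then $n_j=0$.
\item If exactly one of them is in $J$, then $n_j$ is the number of nodes of $B\cup B'$ of the other content which lie between the two exchanged nodes.
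\item If both are in $J$, then $n_j$ is $0$, $1$ or $2$, according as the two pairs are separated, interlaced or nested.
\end{itemize}
In the interlaced case, $\sigma_J$ acts on the four nodes as $3412=s_2s_1s_3s_2$, whose reduced word is unique up to commutation. The one linear factor is then, up to sign, the difference of the variables of the two middle nodes. It is non-zero on $L_\pi$ exactly when these nodes lie in different blocks, that is, when the same block comes first in both pairs.

Cut $J$ into maximal intervals within which all $n_j$ are positive. Then $\deg\sigma_J$ is the sum, over these intervals $[k,l]$, of $n_{k-1}+\dots+n_l-(l-k+1)$. Each summand is at least $-1$. Equality means that $n_{k-1}=n_l=0$ and $n_j=1$ for $k\leq j<l$. If moreover no linear factor vanishes, such an interval is an obstruction. Conversely, for an obstruction and $J=[k,l]$ we get $b_{\sigma_J}=\pm(z_B-z_{B'})^{-1}$ on $L_\pi$. This proves the first assertion.

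If the blocks are ribbons, Lemma \ref{lemm-order} below gives a standard tableau $\cU'$ in which each block is filled by consecutive numbers. So $\pi$ occurs in a chain as in Theorem \ref{theo-cons}. A function regular at $0$ has the same value there as its successive restrictions, and this value is $\F_\lambda E_{\cU}$.
\end{proof}

\begin{lemm}\label{lemm-order}
The ribbons of any decomposition of $\lambda$ can be listed so that the union of each initial segment is a lower set of $\lambda$.
\end{lemm}
\begin{proof}
The nodes of $\lambda$ of content $k$ or $k+1$ form a chain $Z_k$. A ribbon meets $Z_k$ in at most two nodes, which are consecutive in the chain. So the ribbons meeting $Z_k$ are totally ordered. The integers $k$ for which a given ribbon meets $Z_k$ form an interval. A ribbon meeting both $Z_{k-1}$ and $Z_k$ has a node of content $k$. Hence two ribbons come in the same order in all the chains which they both meet.

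The relation so defined has no cycle. Indeed, in a shortest cycle take a ribbon whose interval ends first, say at $k$. Its two neighbours in the cycle also meet $Z_k$, so it can be omitted, which is a contradiction. Two adjacent nodes lie in a common $Z_k$, so any linear extension of the relation is a suitable list.
\end{proof}

\begin{proof}[Proof of part (2)]
Let $B$ and $B'$ be ribbons. Condition (A) says that they make the same step, up or to the right, from content $j$ to content $j+1$. So $R':=\{\theta'_j\}$ is the translate of $R:=\{\theta_j\}$ by some $(s,s)$ with $s\geq1$. Condition (B) says that no node of $B\setminus R$ adjacent to $R$ is greater than its neighbour in $R$, and that no node of $B'\setminus R'$ adjacent to $R'$ is smaller than its neighbour in $R'$. In other words, $R$ is an upper set of $B$ and $R'$ is a lower set of $B'$. Conversely, if a non-empty upper set of $B$ is translated in this way onto a lower set of $B'$, each of its connected components gives an obstruction. Now apply Theorem \ref{theo-rib}.
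\end{proof}

\noindent\textbf{Examples.} A non-empty upper set of a row contains the last node of that row, and no lower row meets the diagonal of this node. So the decomposition into rows has no obstruction. The same argument applies to columns and to principal hooks, and we recover the procedures of \cite{Ch,Na,Gr1}. For $\lambda=(3,3)$, the decomposition into $\{(1,1),(1,2)\}$, $\{(2,2),(2,3)\}$ and two singletons has an obstruction, hence a pole.

\section{Evaluation along a line}\label{sec-line}

For transversal $\zeta$, formula (\ref{eq-loc}) gives
\begin{equation}\label{eq-line}
\Psi(c+t\zeta)=\sum_{\sigma\in S_c}t^{\deg\sigma}\,b_\sigma(\zeta)\,A_\sigma(t\zeta)\ .
\end{equation}
The $A_\sigma(0)$ are independent, $A_1(0)=\F_\lambda E_{\cU}$, and all the $b_\sigma(\zeta)$ are non-zero for generic $\zeta$. Part (3) is therefore a consequence of the following result.

\begin{theo}\label{theo-line}
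Let $\mu(\lambda)$ be the minimum of $\deg\sigma$ over $\sigma\in S_c\setminus\{1\}$, with $\mu(\lambda)=+\infty$ if this set is empty. Then $\mu(\lambda)>0$ if and only if $\lambda$ does not contain $(4^4)$. Moreover, $\mu(\lambda)<0$ if and only if $\lambda$ contains $(7^4)$, $(4^7)$ or $(5^4,4)$.
\end{theo}
\begin{proof}
Number the nodes of each diagonal from the top, and let $\sigma_k$ be the permutation induced by $\sigma$ on the diagonal of content $k$. For two permutations $p,q$ put
\[N(p,q):=\#\{(i,j):i\leq j,\ p(i)>q(j)\}\ ,\qquad D(p,q):=2N(p,q)-\ell(p)-\ell(q)\ .\]
These numbers do not change when fixed points are appended to $p$ and $q$.

For $k\geq0$, the $i$-th node of the diagonal $k$ precedes the $j$-th node of the diagonal $k+1$ exactly when $i\leq j$. So half the number of inversions of $\sigma$ between these diagonals is $N(\sigma_k,\sigma_{k+1})$. The negative diagonals are symmetric, and we obtain
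\begin{equation}\label{eq-deg}
2\deg\sigma=\sum_{k\geq0}D(\sigma_k,\sigma_{k+1})+\sum_{k\geq0}D(\sigma_{-k},\sigma_{-k-1})\ .
\end{equation}
In particular $\mu(\lambda)$ is invariant under transposition and cannot increase when $\lambda$ is enlarged.

Consider, in one-line notation and with indices modulo $4$,
\[r_0:=3214,\qquad r_1:=4321,\qquad r_2:=1432,\qquad r_3:=2143\ .\]
Only $r_0$ lies in $S_3$, and $D(r_0,1)=1$. By Lemma \ref{lemm-S4} below, $D(r_j,r_{j+1})=-1$. Formula (\ref{eq-deg}) gives the following degrees, where the $\sigma_k$ not listed are trivial:
\[\begin{array}{c|l|c}
\lambda&\hfil\sigma&\deg\sigma\\\hline
(4^4)&(\sigma_{-1},\sigma_0,\sigma_1)=(r_0,r_3,r_0)&0\\
(5^4,4)&(\sigma_{-2},\dots,\sigma_2)=(r_0,r_3,r_2,r_3,r_0)&-1\\
(7^4)&(\sigma_0,\dots,\sigma_4)=(r_0,r_1,r_2,r_3,r_0)&-1
\end{array}\]
This proves the upper bounds on $\mu(\lambda)$.

For the lower bounds, call a \emph{tail} a sequence $p_0\in S_4$, $p_1,p_2,\ldots\in S_3$ which is eventually trivial, and call $\sum_kD(p_k,p_{k+1})$ its cost. By Lemma \ref{lemm-S4}, the only possible negative term is $D(p_0,p_1)=D(r_3,r_0)=-1$, and the last non-trivial $p_k$ contributes at least $1$. So the cost is non-negative, and it vanishes only if the tail is trivial or $p_0=r_3$.

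If $\lambda$ does not contain $(4^4)$, all the $\sigma_k$ lie in $S_3$. Both sums in (\ref{eq-deg}) are then costs of tails, and $\deg\sigma>0$ for $\sigma\neq1$.

Suppose that $\lambda$ contains $(4^4)$ but none of the three larger shapes. The nodes $(4,5)$ and $(5,4)$ are not both in $\lambda$, so by transposition we may assume $(5,4)\notin\lambda$. The diagonals with four nodes are then $0,\dots,s$, where $s=\lambda_4-4\leq2$, and the others are shorter. The right hand side of (\ref{eq-deg}) consists of the costs of two tails, starting at $\sigma_0$ and $\sigma_s$, and of $s$ further terms, each at least $-1$. It is even. If it were negative, we would have $s=2$, both costs would vanish, and $(\sigma_0,\sigma_1,\sigma_2)=(r_j,r_{j+1},r_{j+2})$ for some $j$. The vanishing of the costs would force $r_j=r_{j+2}=r_3$, which is impossible. Hence $\mu(\lambda)=0$.
\end{proof}

\begin{lemm}\label{lemm-S4}
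Let $p,q\in S_4$. If $p\neq1$, then $D(p,1)\geq1$ and $D(1,p)\geq1$. If $(p,q)=(r_j,r_{j+1})$ for some $j$, then $D(p,q)=-1$. For all other pairs, $D(p,q)\geq0$.
\end{lemm}
\begin{proof}
We have $D(p,1)=D(1,p)=\sum_i|p(i)-i|-\ell(p)$. By the inequality of Diaconis and Graham \cite{DG}, this is at least the minimal number of transpositions whose product is $p$. This gives the first assertion. Directly from the definition,
\[N(p,s_1)-N(p,1)=\delta_{p(2),2}\ ,\qquad N(s_1,q)-N(1,q)=\delta_{q(1),1}\ .\]
It follows that $D(p,q)\geq0$ whenever $p$ or $q$ belongs to $\{1,s_1\}$.

Let $\omega:=2341$. Replacing $(p,q)$ by $(p\omega,q\omega)$ changes $N(p,q)$, $\ell(p)$, $\ell(q)$ by
\[5-p(1)-q(1),\qquad5-2p(1),\qquad5-2q(1)\ .\]
Replacing $(p,q)$ by $(\omega p,\omega q)$ changes them by $i+j-5$, $2i-5$, $2j-5$, where $i=p^{-1}(4)$ and $j=q^{-1}(4)$. So $D$ is invariant under both operations.

The subgroup generated by $\omega$ has three double cosets in $S_4$. They are the double coset of $1$, with $4$ elements, that of $s_1$, with $16$ elements, and $\{r_0,r_1,r_2,r_3\}$. Hence $D(p,q)\geq0$ unless both $p$ and $q$ are among the $r_j$. As $\omega r_j=r_{j+1}$, it remains to take $p=r_1$, for which $N(r_1,q)=\sum_j\min(j,4-q(j))$. For $q=r_1,r_2,r_3,r_0$ this gives $N=6,4,4,6$ and $D=0,-1,0,3$.
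\end{proof}

\noindent\textbf{Remark.} By (\ref{eq-line}), the order of the pole along a generic line is exactly $-\mu(\lambda)$ when $\mu(\lambda)<0$. This order is unbounded. For the rectangle with $4$ rows of length $4j+3$, the choice $\sigma_k=r_k$ for $0\leq k\leq4j$ gives $\deg\sigma=1-2j$.

\paragraph{Example.} Let $\lambda=(4^4)$, and write $ab$ for the node $(a,b)$. We form a loop $\gamma$ as follows. By a shortest sequence of exchanges, bring the nodes into the order
\[(11,22),\ 13,\ 31,\ 14,\ 41,\ (12,23,34),\ (21,32,43),\ 24,\ 42,\ (33,44)\ .\]
Reverse each of the four bracketed runs of equal letters by a reduced word, and then undo the first sequence. Eight pairs of nodes with consecutive contents are exchanged, once in each direction. The divided difference of a longest element has the inverse of the Vandermonde product as its coefficient of $[1]$. Therefore
\[b_\gamma=\pm\frac{Q\,Q'}{(z_{11}-z_{22})(z_{33}-z_{44})}\ ,\qquad
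Q:=\frac{(z_{12}-z_{22})(z_{33}-z_{34})(z_{12}-z_{13})(z_{24}-z_{34})}{(z_{12}-z_{23})(z_{12}-z_{34})(z_{23}-z_{34})}\ ,\]
where $Q'$ is obtained from $Q$ by transposing all nodes. This function is non-zero of degree $0$. By Corollary \ref{coro}(ii), it exhibits explicitly the failure of the limit along a generic line.

Now let $\pi$ consist of the blocks
\[\{11,12,24\},\qquad\{13,23,33\},\qquad\{22,32,42\},\qquad\{31,43,44\}\]
and four singletons. Condition (A) holds for no two blocks and no two consecutive contents. Also, any two nodes on one diagonal have, between them, a node of an adjacent diagonal belonging to one of their two blocks. So there is no obstruction, and the restriction of $\Psi(c+z)$ to $L_\pi$ is regular at $0$. However, on $L_\pi$ we have $Q=z_{11}-z_{22}$ and $Q'=z_{33}-z_{44}$, so that $b_\gamma=\pm1$. The value at $0$ is therefore not $\F_\lambda E_{\cU}$. Thus the assumption that the blocks are ribbons cannot be removed from the second assertion of Theorem \ref{theo-rib}.

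\begin{thebibliography}{JKLMZ}

\bibitem[BK]{BK} J. Brundan and A. Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009), 451--484.

\bibitem[Ch]{Ch} I. Cherednik, \emph{Special bases of irreducible representations of a degenerate affine Hecke algebra}, Funct. Anal. Appl. 20 (1986), 76--78.

\bibitem[Cu]{Cu} W. Cui, \emph{Fusion procedure for Yokonuma--Hecke algebras}, arXiv:1405.4477.

\bibitem[DG]{DG} P. Diaconis and R. Graham, \emph{Spearman's footrule as a measure of disarray}, J. Roy. Statist. Soc. Ser. B 39 (1977), 262--268.

\bibitem[FH]{FH} R. Fujita and D. Hernandez, \emph{Monoidal Jantzen filtrations}, arXiv:2402.13544.

\bibitem[Gr1]{Gr1} J. Grime, \emph{The hook fusion procedure}, Electron. J. Combin. 12 (2005), R26.

\bibitem[Gr2]{Gr2} J. Grime, \emph{The hook fusion procedure and its generalisations}, PhD thesis, University of York, 2007, arXiv:0708.1109.

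\bibitem[JKLMZ]{JKLMZ} N. Jing, I. Kashuba, M. Liu, A. Molev and J. Zhang, \emph{Fusion procedure for the Hecke--Clifford superalgebra}, arXiv:2611.39520.

\bibitem[Ju]{Ju} A. Jucys, \emph{On the Young operators of the symmetric group}, Lietuvos Fizikos Rinkinys 6 (1966), 163--180.

\bibitem[KL]{KL} M. Khovanov and A. Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory 13 (2009), 309--347.

\bibitem[Kl]{Kl} A. Kleshchev, \emph{Linear and projective representations of symmetric groups}, Cambridge University Press, 2005.

\bibitem[Ku]{Ku} S. Kumar, \emph{The nil Hecke ring and singularity of Schubert varieties}, Invent. Math. 123 (1996), 471--506.

\bibitem[LLT]{LLT} A. Lascoux, B. Leclerc and J.-Y. Thibon, \emph{Flag varieties and the Yang--Baxter equation}, Lett. Math. Phys. 40 (1997), 75--90.

\bibitem[Lu]{Lu} G. Lusztig, \emph{Tight monomials in quantized enveloping algebras}, Israel Math. Conf. Proc. 7 (1993), 117--132.

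\bibitem[Mo]{Mo} A. Molev, \emph{On the fusion procedure for the symmetric group}, Rep. Math. Phys. 61 (2008), 181--188.

\bibitem[Na]{Na} M. Nazarov, \emph{Yangians and Capelli identities}, Amer. Math. Soc. Transl. Ser. 2, 181 (1998), 139--163.

\bibitem[NT]{NT} M. Nazarov and V. Tarasov, \emph{On irreducibility of tensor products of Yangian modules associated with skew Young diagrams}, arXiv:math/0012039.

\bibitem[OPdA]{OPdA} O. Ogievetsky and L. Poulain d'Andecy, \emph{Fusion procedure for Coxeter groups of type B and complex reflection groups $G(m,1,n)$}, arXiv:1111.6293.

\bibitem[PdA]{PdA} L. Poulain d'Andecy, \emph{Fusion procedure for wreath products of finite groups by the symmetric group}, arXiv:1301.4399.

\bibitem[Pus]{Pus} I. Pushkarev, \emph{On the representation theory of wreath products of finite groups and symmetric groups}, J. Math. Sci. 96 (1999), 3590--3599.

\bibitem[Re]{Re} M. Reineke, \emph{Monomials in canonical bases of quantum groups and quadratic forms}, J. Pure Appl. Algebra 157 (2001), 301--309.

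\bibitem[Ro]{Ro} R. Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\end{thebibliography}

\end{document}
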